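# The Complete Kaluza–Klein Spectrum of Massive IIA Supergravity on Warped $AdS_6\times S^4$ and $5D$ Superconformal Field Theories

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

We determine, for all spins and all levels, the bulk Kaluza–Klein (K-K) spectrum of massive type IIA supergravity on the warped $AdS_6\times S^4$ background of the D4–D8/O8 system [2]. D'Auria, Ferrara and Vaulà [1] computed the scalar masses of matter coupled $F(4)$ supergravity and predicted that two towers of short multiplets occur in this compactification. Passias and Richmond [3] linearised the ten-dimensional equations and solved them for spin 2. To our knowledge the other spins have remained open, and with them the comparison with the superconformal index called for in [4].

Let $\mathcal D(E_0,0,0;I)$ be the unitary irreducible $F(4)$ representation whose primary is a scalar of dimension $E_0$ and $SU(2)_R$ spin $I$. Let $[r]$ be the spin $r/2$ representation of the second factor of the isometry group $SU(2)_R\times SU(2)_M$. With the orientifold boundary conditions of Section 2, we find that the spectrum is

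$$
\mathcal H=\bigoplus_{k\ge0}\ \ \bigoplus_{r=k+2,\,k,\,k-2,\dots\ge0}\mathcal D\Big(3+\tfrac{3k}{2},0,0;\tfrac r2\Big)\otimes[r].\tag{1.1}
$$

The terms $r=k+2$ are $1/2$ BPS vector multiplets, the terms $r=k$ are intermediate short graviton multiplets, and all others are long. We obtain every bosonic mass from the field equations, without using supersymmetry. The fermions then follow from the $F(4)$ invariance of the orientifold. Gauge fields living on the D8-branes are not bulk modes and are not included in (1.1).

The main tool is that the metric, dilaton and four-form behave as in a Freund–Rubin compactification on a sphere of dimension $13/3$. Continuation in the dimension is borrowed from [5]. The value $13/3$ is implicit in [6], whose relation $N=4(D-2)/(D-3)$ for reductions on $S^{N-1}$ gives $N=16/3$ at $D=6$. The Freund–Rubin analysis in integer dimension is that of [7]. The massive two-form has no counterpart there, and we solve it separately. Finally we compare (1.1) with the large $N$ index.

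## 2 A geometrical setting for the fluctuations

This section fixes the background, the linearised equations and the boundary conditions. We use the Einstein frame conventions of [3], with Romans mass $F_0=2/3$. The internal hemisphere is parametrised by the unit ball $z\in\mathbb R^4$, and $\rho=\sqrt{1-|z|^2}$ vanishes on the O8-plane. The background is

$$
ds^2=\rho^{1/12}(g_6+g_4),\qquad e^\Phi=\rho^{-5/6},\qquad F_4=-f\rho^{1/3}{\rm vol}_4,\qquad f=\tfrac{10}3 .\tag{2.1}
$$

Here $g_6$ is the $AdS_6$ metric of radius $3/2$, with coordinates $x^\mu$, while $g_4^{ij}=\delta^{ij}-z^iz^j$ and ${\rm vol}_4=d^4z/\rho$.

We trade $F_4$ for its dual $F_6=\pm e^{\Phi/2}*_{10}F_4$. Signs and orientation are chosen so that $dF_6=-H_3\wedge F_4$ and the background value of $F_6$ is $f\,{\rm vol}_6$. We absorb the one-form into the two-form, so that $F_2=F_0B$ and $H_3=dB$.

Define $\hat g=e^{\Phi/10}g$ and $\varrho=e^{-6\Phi/5}$, whose background values are $g_6+g_4$ and $\rho$. Consider

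$$
\mathcal L_\alpha=\sqrt{-\hat g}\,\varrho^\alpha\Big[\hat R+\alpha(\alpha-1)\frac{1+(\partial\varrho)^2}{\varrho^2}-\frac12|F_6|^2\Big].\tag{2.2}
$$

In the Einstein frame $g=\varrho^{\alpha/4}\hat g$ this becomes $\sqrt{-g}$ times

$$
R-\Big(\alpha+\frac{\alpha^2}8\Big)(\partial\ln\varrho)^2+\alpha(\alpha-1)\varrho^{-2-\alpha/4}-\frac12\varrho^{5\alpha/4}|F_6|^2 .
$$

At $\alpha=1/3$ we obtain
$$R-\tfrac12(\partial\Phi)^2-\tfrac12F_0^2e^{5\Phi/2}-\tfrac12e^{-\Phi/2}|F_6|^2,$$
which is the massive IIA Lagrangian at $B=0$.

For positive integer $\alpha$, (2.2) describes gravity and a six-form field strength in $10+\alpha$ dimensions, on the metric $\hat g+\varrho^2d\Omega_\alpha^2$. The internal metric $g_4+\rho^2d\Omega^2_\alpha$ is the unit sphere $S^q$, with $q=4+\alpha$. An $O(\alpha+1)$-invariant form or symmetric tensor is specified by its ten-dimensional components and, in the symmetric case, by the coefficient $\tau$ of $\rho^2d\Omega_\alpha^2$.

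On these components the Laplacians, divergences, traces and linearised field equations are differential operators with coefficients rational in $\alpha$. An identity among them that holds for all positive integers therefore holds at $\alpha=1/3$. In this precise sense we may use local tensor calculus on $S^q$, with indices $a,b$, at $q=13/3$. The Einstein and dilaton equations then combine into

$$
R_{MN}=\tfrac12\langle\iota_MF_6,\iota_NF_6\rangle-\tfrac3{10}|F_6|^2\hat g_{MN},\tag{2.3}
$$

up to terms quadratic in $B$. The background has $R_{ab}=\frac{10}3g_{ab}$ and $R_{\mu\nu}=-\frac{20}9g_{\mu\nu}$, as it should. Completeness of harmonics does not follow by continuation, and is proved directly in Section 3.

From now on $d$, $*$ and $\delta_\alpha=\rho^{-\alpha}\delta\rho^\alpha$ refer to $g_4$, with $\delta$ the codifferential. We write $d_x,\delta_x$ for the $AdS_6$ operators, and $\hat d=d_x+d$, $\hat\delta_\alpha=\delta_x+\delta_\alpha$. A subscript $(s,p)$ denotes $s$ external and $p$ internal legs. Let $G$ be the fluctuation of $F_6$, and put $B=\rho^{2/3}b$. The form equations and Bianchi identities of [3] linearise to

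$$
\mathcal E\equiv\hat\delta_1\hat dB+\tfrac49\rho^{-2}B-\tfrac{20}9\rho^{-1}*B_{(0,2)}+f\rho^{-1/3}*G_{(2,4)}=0,\tag{2.4}
$$

$$
G=\hat dc+f\,b\wedge d^4z,\qquad \hat\delta_{1/3}G=\text{metric terms}.\tag{2.5}
$$

Here $c$ is a five-form. The metric terms have bidegrees $(5,0)$ and $(4,1)$, and are those following from (2.2).

It remains to give the conditions at the O8-plane. Write the fluctuations of $\hat g$ and $\varrho$ as

$$
h_{\mu\nu}dx^\mu dx^\nu+2h_{\mu i}dx^\mu dz^i+P_{ij}dz^idz^j+\tau g_4,\qquad \varrho^2=\rho^2(1+\tau).\tag{2.6}
$$

*We require the components of $h,P,\tau,G,b$ in the coordinates $(x,z)$ to be smooth up to $|z|=1$.* These conditions have the following meaning.

- Since $\rho^2=1-|z|^2$, smoothness in $z$ means that the tensors extend evenly across the equator. This is the orientifold projection on the metric, the dilaton, $F_6$ and $F_2$.
- The common factor $\tau$ keeps $|\partial\varrho|^2=1$ at $\varrho=0$, which preserves the local form of the O8 source.
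- The indicial exponents of the components of (2.4) tangent to the O8-plane are $\pm2/3$. Only $+2/3$ has finite action.

The reduction ansatz of [8] obeys these conditions. The second spin-2 branch of [3] behaves as $\rho^{2/3}$, so it obeys the Dirichlet condition of an odd mode and is projected out.

We hold the four-form flux fixed and use the standard falloffs in $AdS_6$. A $p$-form of mass $M$ then has dimension given by the larger root of

$$
\tfrac94M^2=(E_0-p)(E_0+p-5).\tag{2.7}
$$

A graviton obeys the same formula with $p=0$.

## 3 The harmonic expansion

We now diagonalise the internal operators. They all preserve polynomials in $z$ without raising the degree, so their eigenvalues can be read from the leading homogeneous terms.

Let $\xi=z^idz^i\wedge$, and let $\iota$ be contraction with $z^i\partial_i$. Let $\star$ and $\delta_\flat=-\star d\star$ be the flat Hodge star and codifferential. On $p$-forms,

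$$
\begin{gathered}
\{d,\iota\}=\mathcal N,\qquad\{\iota,\xi\}=|z|^2,\qquad\{d,\delta_\flat\}=-\partial^2,\\
\{\delta_\flat,\iota\}=0,\qquad\{\delta_\flat,\xi\}=-(\mathcal N+4-2p),
\end{gathered}\tag{3.1}
$$

where $\mathcal N=n+p$ if the coefficients are homogeneous of degree $n$.

Raising all indices with $g_4$ is the map $1-\xi\iota$. Hence $\rho\,*=\star(1-\xi\iota)$ and
$$(1-\xi\iota)\delta_\alpha=\rho^{1-\alpha}\delta_\flat\,\rho^{\alpha-1}(1-\xi\iota).$$
Using (3.1) we find

$$
\delta_\alpha=\delta_\flat+(\mathcal N+5+\alpha-2p)\,\iota,\tag{3.2}
$$

$$
\Delta_\alpha\equiv\{d,\delta_\alpha\}=-\partial^2+(\mathcal N+5+\alpha-2p)\,d\iota+(\mathcal N+3+\alpha-2p)\,\iota d.\tag{3.3}
$$

For $\alpha>-1$, $\delta_\alpha$ is adjoint to $d$ in the measure $\rho^\alpha{\rm vol}_4$, since the boundary term is $O(\rho^{\alpha+1})$. Thus $\Delta_\alpha$ is symmetric on each finite-dimensional space of polynomial forms of bounded degree. Its eigenforms span all polynomial forms, and so are complete. The expansion of a smooth form can be differentiated termwise. Indeed its coefficients decay faster than any power of the degree, while derivatives of normalised polynomials grow at most as a power.

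**Forms.** We denote by $\{n\},\{n,1\},\dots$ the $GL(4)$ tensors with these Young diagrams, viewed as $SO(4)$ representations. Homogeneous $p$-forms with coefficients of degree $n$, modulo exact ones, are represented by the kernel of $\iota$, which is $\{n,1^p\}$. On this kernel $\iota d=n+p$. Hence the eigenfunctions $(p=0,\ n\ge0)$ and the co-exact eigenforms $(p=1,2,3,\ n\ge1)$ of $\Delta_{1/3}$ have

$$
\lambda=(n+p)\big(n+\tfrac{10}3-p\big),\qquad\text{in the representation }\{n,1^p\}.\tag{3.4}
$$

The other eigenforms are their exterior derivatives. Only the constants are harmonic.

**Symmetric tensors.** Let $\mathcal P_n$ consist of the tensors $P_{ij}dz^idz^j+\tau g$ with $\deg P\le n$ and $\deg\tau\le n+2$, where $g$ is the metric of $S^q$. The pointwise squared norm is the four-dimensional one plus $\tau^2/3$, so it is positive.

Let $\mathcal W_n\subset\mathcal P_n$ be spanned by the multiples of $g$ and by $\nabla_{(a}V_{b)}$ with $\deg V_i\le n+1$. Since $\nabla_a\nabla_bz^i=-z^ig_{ab}$, the latter tensor has $P_{ij}=\partial_{(i}V_{j)}$ and $\tau=-z\cdot V$. Pieri's rule then gives
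$$\mathcal P_n/\mathcal W_n=\bigoplus_{2\le n'\le n}\{n',2\}.$$

The trace and divergence of an element of $\mathcal P_n$ have degrees at most $n+2$ and $n+1$. An element orthogonal to $\mathcal W_n$ is therefore transverse and traceless, and conversely. Moreover,

$$
-\nabla^2(P_{ij}dz^idz^j)=\big[\Delta_{1/3}P_{ij}-2P_{ij}+4\partial_{(i}(z^lP_{j)l})\big]dz^idz^j-2z^iz^jP_{ij}\,g,
$$

where $\Delta_{1/3}$ acts on each $P_{ij}$ as a function. The last two terms lie in $\mathcal W_n$. The transverse traceless tensors therefore have

$$
-\nabla^2+2=n\big(n+\tfrac{10}3\big),\qquad\text{in }\{n,2\},\quad n\ge2.\tag{3.5}
$$

**Operators for the two-form.** Equation (2.4) will lead to the operators

$$
D_p=\rho^{-2/3}\big[\delta_1d+d\delta_{-1}+\tfrac49\rho^{-2}\big]\rho^{2/3},\qquad
T=\rho^{-2/3}\big[d\,\rho*d-\tfrac49\rho^{-1}*\big]\rho^{2/3},\tag{3.6}
$$

acting on $p$-forms and on two-forms respectively. Their singular terms cancel, as we now show.

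Since $\rho^{-2/3}d\rho^{2/3}=d-\frac23\rho^{-2}\xi$, we have

$$
D_p=\delta_{5/3}d+d\delta_{-1/3}-\tfrac23\rho^{-2}\{\delta_{-1/3},\xi\}+\tfrac49\rho^{-2}.
$$

Equations (3.1) and (3.2) give $\{\delta_\alpha,\xi\}=-\rho^2(\mathcal N+4-2p)+(1+\alpha)|z|^2$. Therefore

$$
D_p=-\partial^2+\big(\mathcal N+\tfrac23\big)\big(\mathcal N+\tfrac{14}3-2p\big).\tag{3.7}
$$

Up to a constant, this is the scalar operator $\Delta_{7/3}$ acting on each component. Its polynomial eigenforms are thus complete, with

$$
D_p=\big(n+p+\tfrac23\big)\big(n+\tfrac{14}3-p\big),\qquad\text{in }\{n\}\otimes\Lambda^p\mathbb R^4,\quad n\ge0.\tag{3.8}
$$

For $T$, put $J=\iota d+\frac23$ and $J'=d\iota+\frac23$. On a two-form $w$,

$$
\rho*\big(d-\tfrac23\rho^{-2}\xi\big)w=\star(dw-\xi Jw),\qquad
\iota(dw-\xi Jw)=\rho^2Jw-\tfrac23(1-\xi\iota)w .
$$

Apply $d-\frac23\rho^{-2}\xi$ to the first equation. Using $\star\xi=\iota\star$ on two-forms and $\xi\star=\star\iota$ on three-forms, we obtain

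$$
T=d\star d-J'\star J.\tag{3.9}
$$

Now $dJ'=Jd=\frac23d$ and $JJ'=J'J=\frac23(\mathcal N+\frac23)$. Together with $\{\delta_\flat,\iota\}=0$, these give

$$
T^2=\tfrac23\big(d\delta_\flat J+J'\delta_\flat d\big)+\tfrac49\big(\mathcal N+\tfrac23\big)^2=\tfrac49D_2.\tag{3.10}
$$

So $T$ preserves each eigenspace $D_2=(n+\frac83)^2$. On leading terms it acts as $-\frac23(n+\frac83)J^{-1}\star J$, which is conjugate to a multiple of $\star$. Writing $\Lambda^\pm$ for the constant self-dual and anti-self-dual two-forms, we conclude that

$$
T=\mp\tfrac23\big(n+\tfrac83\big),\qquad\text{in }\{n\}\otimes\Lambda^\pm.\tag{3.11}
$$

## 4 The mass spectrum

We can now solve the field equations. By Section 3, diffeomorphisms make $h_{\mu a}$ co-exact and reduce $h_{ab}$ to a trace plus a transverse traceless part. Gauge transformations of $c$ make every $c_{(5-p,p)}$ with $p\ge1$ co-exact. In particular $c_{(1,4)}=0$.

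### 4.1 The metric and the five-form

The fields $h_{MN}$, $c_{(5,0)}$, $c_{(4,1)}$ and $c_{(3,2)}$ do not couple to $B$. As in [7], we linearise (2.3) using
$$\delta R_{MN}=\tfrac12\Delta_Lh_{MN}+\nabla_{(M}\nabla^Ph_{N)P}-\tfrac12\nabla_M\nabla_Nh^P{}_P,$$
where $\Delta_L$ is the Lichnerowicz operator.

**Scalar harmonics.** Let $Y\in\{n\}$, with $\lambda=n(n+\frac{10}3)$, and set

$$
h_{\mu\nu}=H_{\mu\nu}Y,\qquad h_{ab}=\psi Yg_{ab},\qquad c=fY\iota_v{\rm vol}_6.
$$

Define $H=H^\mu{}_\mu$, $\varphi=\nabla\cdot v-\frac12H$ and $u=\varphi+\frac{13}6\psi$. Then $|F_6|^2=-f^2(1+2\varphi Y)$. The form equation and the $ab$, $\mu a$, $\mu\nu$ Einstein equations are

$$
\begin{aligned}
&\lambda v_\mu=\nabla_\mu u,\\
&\big[(\lambda-\Box)\psi-\tfrac{20}3(\psi+2\varphi)\big]Yg_{ab}=\big(H+\tfrac73\psi\big)\nabla_a\nabla_bY,\\
&\big[\nabla^\nu H_{\mu\nu}-\nabla_\mu H-\tfrac{10}3\nabla_\mu\psi+f^2v_\mu\big]\nabla_aY=0,\\
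&\delta R^{(6)}_{\mu\nu}[H]+\tfrac\lambda2H_{\mu\nu}-\tfrac{13}6\nabla_\mu\nabla_\nu\psi=-\tfrac{20}9\big(H_{\mu\nu}+2\varphi g_{\mu\nu}\big).
\end{aligned}\tag{4.1}
$$

For $n\ge2$ the two tensors in the second line are independent. Hence $H=-\frac73\psi$, and

$$
\Box u=\lambda u-\tfrac{10}3\lambda\psi,\qquad\Box\psi=\big(\lambda+\tfrac{200}9\big)\psi-\tfrac{40}3u.
$$

The eigenvalues of this system are

$$
M^2=\sigma\big(\sigma-\tfrac{10}3\big),\qquad\sigma=n\quad\text{or}\quad\sigma=-n-\tfrac{10}3.\tag{4.2}
$$

For either root, substitution shows that all of (4.1) is solved by

$$
u=\Big(\frac\sigma2+\frac53\Big)\psi,\qquad
H_{\mu\nu}=\frac1{3\sigma+2}\Big[\frac5\sigma\nabla_\mu\nabla_\nu-2(\sigma-1)g_{\mu\nu}\Big]\psi .
$$

After subtracting these solutions, what remains is a transverse traceless $H_{\mu\nu}$. It is a graviton with $M^2=\lambda$.

For $n=1$ one has $\nabla_a\nabla_bY=-Yg_{ab}$. The diffeomorphism with components $(-Y\nabla_\mu\chi,\ \chi\nabla_aY)$ then preserves our gauge. It shifts $\psi$ by $-2\chi$ and $H+\frac73\psi$ by $-2(\Box+\frac73)\chi$. We use it to set $H=-\frac73\psi$, and the remaining freedom removes exactly the root $\sigma=1$.

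For $n=0$, $u$ is constant, and it vanishes at fixed flux. The second line of (4.1) gives $M^2=200/9$, which is the second root in (4.2). The last line gives the massless graviton.

**Vector harmonics.** Let $V\in\{n,1\}$, with $\lambda=(n+1)(n+\frac73)$. Set $h_{\mu a}=A_\mu V_a$ and $d_xc_{(4,1)}=fV\wedge\iota_W{\rm vol}_6$. The form equation
$$f\,\delta_x(V\wedge\iota_{W-A}{\rm vol}_6)+\lambda c_{(4,1)}=0$$
determines $c_{(4,1)}$ from $W$ and $A$. Its exterior derivative and the $\mu a$ Einstein equation read

$$
\delta_xd_x(W-A)+\lambda W=0,\qquad\delta_xd_xA+\big(\lambda-\tfrac{20}3\big)A=-f^2W.
$$

The $ab$ equation, $(\nabla\cdot A)\nabla_{(a}V_{b)}=0$, follows from these for $n>1$ and is empty for $n=1$. Putting $\delta_xd_x=-M^2$ gives $(M^2-\lambda)(M^2-\lambda+\frac{20}3)=f^2M^2$, with roots

$$
M^2=n^2-1,\qquad M^2=\big(n+\tfrac73\big)\big(n+\tfrac{13}3\big).\tag{4.3}
$$

The massless modes at $n=1$ are the $SO(4)$ gauge fields.

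**Unmixed modes.** A transverse traceless $h_{ab}$ obeys $\Box h_{ab}=(-\nabla^2+2)h_{ab}$, so it gives scalars with the masses (3.5). The field $c_{(3,2)}$ obeys $(\delta_xd_x+\lambda)c_{(3,2)}=0$. It gives massive three-forms in $\{n,1,1\}$ with $M^2=(n+2)(n+\frac43)$. In six dimensions these are dual to two-forms of the same mass.

### 4.2 The massive two-form

The $(1,4)$ component of (2.5) is $\delta_xG_{(2,4)}=0$. Hence $\hat\delta_1\mathcal E=0$ is equivalent to the constraint

$$
\hat\delta_{-1}B=-5\rho*dB_{(0,2)}.\tag{4.4}
$$

This makes (2.4) triangular in the bidegree, and we solve it in three steps.

**Scalars.** Use (4.4) to eliminate $\delta_xB_{(1,1)}$ from $\mathcal E_{(0,2)}$. The result is

$$
\Box\,b_{(0,2)}=(D_2+5T)\,b_{(0,2)}.
$$

By (3.8) and (3.11), the masses are

$$
M^2=\big(n+\tfrac83\big)\big(n-\tfrac23\big)\ \text{ in }\{n\}\otimes\Lambda^+,\qquad
M^2=\big(n+\tfrac83\big)(n+6)\ \text{ in }\{n\}\otimes\Lambda^-.\tag{4.5}
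$$

Each such mode $b_{(0,2)}=\phi(x)w(z)$ extends to a full solution. Take $G=0$, $b_{(2,0)}=0$ and $b_{(1,1)}=d_x\phi\wedge\eta$, where
$$M^2\eta=\delta_{-1/3}w+5\star(dw-\xi Jw).$$
No mass in (4.5) vanishes, so this defines a polynomial $\eta$. It obeys $\delta_{-1/3}\eta=0$, because $\delta_{-1}\rho*d=0$. Thus (4.4) holds. The only remaining component of $\mathcal E$ has the form $d_x\phi\wedge e(z)$, and $\hat\delta_1\mathcal E=0$ forces $M^2e=0$.

**Vectors.** After subtracting these solutions we have $b_{(0,2)}=0$. Then (4.4) and $\mathcal E_{(1,1)}=0$ give $\delta_xb_{(1,1)}=0$ and $(\delta_xd_x+D_1)b_{(1,1)}=0$. Hence

$$
M^2=\big(n+\tfrac53\big)\big(n+\tfrac{11}3\big)\quad\text{in }\{n\}\otimes\{1\}.\tag{4.6}
$$

For $b_{(1,1)}=A\wedge\eta$, the constraint is solved by $b_{(2,0)}=-M^{-2}\,d_xA\;\delta_{-1/3}\eta$. Since $d_xb_{(2,0)}=0$, the Bianchi identity allows $G=0$. The remaining component of $\mathcal E$ has the form $e(z)\,d_xA$, and it vanishes by the same argument as before.

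**Two-forms.** We are left with a $\delta_x$-closed $b_{(2,0)}$ and with $c_{(2,3)}$. Let $\beta\in\{n\}$ satisfy $D_0\beta=\lambda_b\beta$. Comparing (3.3) with (3.7), the form $\beta\,d^4z$ is an eigenform of $\Delta_{1/3}$ with eigenvalue $\lambda_c=\lambda_b+\frac{20}9$. Explicitly,

$$
\lambda_b=\big(n+\tfrac23\big)\big(n+\tfrac{14}3\big),\qquad\lambda_c=\big(n+\tfrac43\big)(n+4).
$$

The forms $\delta_{1/3}(\beta\,d^4z)$ exhaust the co-exact three-forms. Setting $b=\beta\,\omega$ and $c=\omega'\wedge\delta_{1/3}(\beta\,d^4z)$, equations (2.4) and (2.5) become

$$
\delta_xd_x\omega'+\lambda_c\omega'+f\omega=0,\qquad
(\delta_xd_x+\lambda_b)\omega+f(\lambda_c\omega'+f\omega)=0.
$$

These imply that $\omega$ and $\omega'$ are $\delta_x$-closed. They give $(M^2-\lambda_b)(M^2-\lambda_c)=f^2M^2$, with roots

$$
M^2=\big(n+\tfrac23\big)\big(n+\tfrac43\big),\qquad M^2=(n+4)\big(n+\tfrac{14}3\big).\tag{4.7}
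$$

All bosonic components have now been accounted for. We convert the masses to dimensions with (2.7), and shift $n$ in each tower so that $E_0=3+\frac32k+s$ with $k\ge0$. The result is Table 1, in which a symbol that is not a Young diagram stands for zero.

| $s$ | graviton | two-form | vector | scalar |
|---|---|---|---|---|
| 0 | | | | $\{k+2\}$ |
| 1 | | $\{k\}$ | $\{k+1,1\}$ | $\{k\}\otimes\Lambda^+$ |
| 2 | $\{k\}$ | $\{k,1,1\}$ | $\{k-1\}\otimes\{1\}$ | $\{k,2\}$ |
| 3 | | $\{k-2\}$ | $\{k-1,1\}$ | $\{k-2\}\otimes\Lambda^-$ |
| 4 | | | | $\{k-2\}$ |

*Table 1. The complete bosonic spectrum, with $E_0=3+\frac32k+s$.*

The graviton column is the first branch of [3]. The level $k=0$ is the bosonic content of $F(4)$ supergravity with three vector multiplets. Its scalars have squared masses $-6$, $-6$ and $-4$ in $AdS$ units, which are the values found in [1].

## 5 The $F(4)\otimes SU(2)_M$ multiplets

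We now assemble Table 1 into supermultiplets. Write $(r,m)$ for the representation of $SU(2)_R\times SU(2)_M$ with spins $r/2$ and $m/2$. The massless vector multiplet of $SU(2)_M$ contains $R$-singlet scalars with $E_0=4$. The only scalars of that dimension in Table 1 form $\Lambda^+$. Hence $\Lambda^+=(0,2)$ and $\Lambda^-=(2,0)$.

We need the long multiplets with scalar primary and the two short series

$$
\mathcal V_r=\mathcal D\big(\tfrac{3r}2,0,0;\tfrac r2\big),\qquad
\mathcal G_r=\mathcal D\big(\tfrac{3r}2+3,0,0;\tfrac r2\big).
$$

These are called $C_1$ and $B_2$ in [10]. The bosonic content of all three types [9,10] is recalled in Table 2.

| $s$ | field | long | $\mathcal G_r$ | $\mathcal V_r$ |
|---|---|---|---|---|
| 0 | scalar | $r$ | $r$ | $r$ |
| 1 | two-form | $r$ | $r$ | |
| 1 | vector | $r\otimes2$ | $r+2,\ r,\ r-2$ | $r-2$ |
| 1 | scalar | $r\otimes2$ | $r,\ r-2$ | $r-2$ |
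| 2 | graviton | $r$ | $r$ | |
| 2 | two-form | $r\otimes2$ | $r,\ r-2$ | |
| 2 | vector | $r\otimes(0\oplus2)$ | $r,\ r-2$ | |
| 2 | scalar | $r\otimes(0\oplus4)$ | $r,\ r-2,\ r-4$ | $r-4$ |
| 3 | two-form | $r$ | | |
| 3 | vector | $r\otimes2$ | $r-2$ | |
| 3 | scalar | $r\otimes2$ | | |
| 4 | scalar | $r$ | | |

*Table 2. $SU(2)_R$ Dynkin labels at dimension $s$ above the primary.*

Negative labels are read with the rules $(-1,m)=0$ and $(-r-2,m)=-(r,m)$. A negative term left uncancelled represents a conservation law.

Put $S_k=\{k\}=(k,k)+(k-2,k-2)+\cdots$, with $S_k=0$ for $k<0$. The Clebsch–Gordan series gives

$$
S_1S_{k+1}-S_{k+2}=\Lambda^-S_k+(k,k+2),\qquad
\Lambda^+S_k=\Lambda^-S_k-(k+2,k)+(k,k+2).
$$

Pieri's rule gives

$$
\begin{gathered}
\{k+1,1\}=S_1S_{k+1}-S_{k+2},\qquad\{k,1,1\}=(\Lambda^++\Lambda^-)S_k-\{k+1,1\},\\
\{k,2\}=(1+\Lambda^+\Lambda^-)S_k-S_1S_{k+1}.
\end{gathered}
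$$

Combining these, we find for $k\ge1$

$$
\begin{aligned}
\{k+2\}&=S_{k-2}+\big[(k,k)\big]+(k+2,k+2),\\
\{k\}&=S_{k-2}+\big[(k,k)\big],\\
\{k+1,1\}&=\Lambda^-S_{k-2}+\big[(k+2,k)+(k,k)+(k-2,k)\big]+(k,k+2),\\
\{k\}\otimes\Lambda^+&=\Lambda^-S_{k-2}+\big[(k,k)+(k-2,k)\big]+(k,k+2),\\
\{k,1,1\}&=\Lambda^-S_{k-2}+\big[(k,k)+(k-2,k)\big],\\
\{k-1\}\otimes\{1\}&=(1+\Lambda^-)S_{k-2}+\big[(k,k)+(k-2,k)\big],\\
\{k,2\}&=\big(1+(4,0)\big)S_{k-2}+\big[(k,k)+(k-2,k)+(k-4,k)\big]+(k-2,k+2),\\
\{k-1,1\}&=\Lambda^-S_{k-2}+\big[(k-2,k)\big].
\end{aligned}\tag{5.1}
$$

Compare each line with Table 2. The term containing $S_{k-2}$ is the contribution of the long multiplets in (1.1). The bracket is that of $\mathcal G_k\otimes[k]$, and any further term is that of $\mathcal V_{k+2}\otimes[k+2]$. The three remaining entries of Table 1 are built on $S_{k-2}$ and come from the long multiplets alone.

At $k=0$ the same equations hold, except that the last two right-hand sides are $-(2,0)-(0,2)$ and $-(0,0)$. These are the conservation laws of the $SO(4)$ currents and of the stress tensor. Thus Table 1 is exactly the bosonic content of (1.1).

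No other sum of unitary $F(4)$ multiplets has this bosonic content. Suppose there were one. Cancel the multiplets it shares with (1.1), and consider the remaining bosons of lowest dimension. In (1.1) they are scalar superconformal primaries. In the other sum they cannot be superconformal primaries, since that would give a further common multiplet. They must therefore be first descendants of fermionic primaries.

However, a fermionic primary of $SO(5)$ weight $(l_1,l_2)$ has a first descendant of weight $(l_1+\frac12,l_2+\frac12)$ with squared norm $E_0-3I+l_1+l_2$. This is positive by the unitarity bound $E_0\ge3I+l_1+l_2+4$ [9]. That descendant is not a scalar, which is a contradiction. This establishes (1.1).

Reading off the fermionic components of these multiplets gives Table 3.

| $s$ | spin $3/2$ | spin $1/2$ |
|---|---|---|
| $1/2$ | | $(0,1)\otimes\{k+1\}$ |
| $3/2$ | $(1,0)\otimes\{k\}$ | $(0,1)\otimes\{k,1\}$ |
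| $5/2$ | $(0,1)\otimes\{k-1\}$ | $(1,0)\otimes\{k-1,1\}$ |
| $7/2$ | | $(1,0)\otimes\{k-2\}$ |

*Table 3. The fermionic spectrum, with $E_0=3+\frac32k+s$.*

As a check, Tables 1 and 3 each contain 288 polarisations at $k=1$, and 824 at $k=2$.

Both towers predicted in [1] are therefore present, each member with a single $SU(2)_M$ representation, and there are no other short multiplets in the bulk. The only relevant scalars are $\{2\}$ at $E_0=3$, $(0,2)$ at $E_0=4$ and $\{3\}$ at $E_0=9/2$. There is no marginal scalar.

### 5.1 The superconformal index

An independent test comes from the dual $USp(2N)$ theory. Let $x,y$ be the fugacities of [4], let $\zeta$ be that of $SU(2)_M$, and define

$$
\chi_y=y+y^{-1},\qquad\chi_\zeta=\zeta+\zeta^{-1},\qquad
Q_y=1-x\chi_y+x^2,\qquad Q_\zeta=1-x\chi_\zeta+x^2.
$$

The indices of $\mathcal V_r$ and $\mathcal G_r$ are $x^r/Q_y$ and $x^{r+3}\chi_y/Q_y$, while long multiplets do not contribute [9]. The characters of $[r]$ have generating function $1/Q_\zeta$. The single-particle index of (1.1) is therefore

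$$
i_{\rm bulk}=\frac1{Q_y}\Big(\frac{1+x^3\chi_y}{Q_\zeta}-1-x\chi_\zeta\Big).\tag{5.2}
$$

For $N_f=0$, the large $N$ perturbative index is given by eq. (19) of [4]:

$$
\mathcal I=\prod_{m\ge1}\frac1{\sqrt{1-i_V^{(m)}-i_M^{(m)}}}\,
\exp\frac1{4m}\Bigg[\frac{\big(1-i_V^{(m)}+i_M^{(m)}\big)^2}{1-i_V^{(2m)}-i_M^{(2m)}}-1\Bigg].
$$

Here $i_V=-x\chi_y/Q_y$ and $i_M=x\chi_\zeta/Q_y$, and the superscript $(m)$ raises all fugacities to the power $m$. Let a tilde denote $x\to-x$. Then $1-i_V-i_M=Q_\zeta/Q_y$ and $1-i_V+i_M=\tilde Q_\zeta/Q_y$. Hence $\mathcal I$ is the plethystic exponential of

$$
i_{\rm CFT}=\frac{1-x^2}2\Big(\frac1{Q_\zeta}-\frac1{Q_y}\Big)+\frac14\Big(\frac{\tilde Q_\zeta\tilde Q_y}{Q_\zeta Q_y}-1\Big)=\frac{x\chi_\zeta+x^3\chi_y}{Q_\zeta Q_y}.
$$

Comparing with (5.2), we find to all orders in $x$

$$
i_{\rm CFT}=i_{\rm bulk}+\frac{x\chi_\zeta}{Q_y}+\frac{x^2}{Q_\zeta Q_y}.\tag{5.3}
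$$

The second term is the supersingleton $\mathcal V_1\otimes[1]$, the free hypermultiplet of the D4-brane centre of mass. Its primary has the quantum numbers of the mode $\sigma=1$, which was pure gauge in Section 4.1.

The third term is the index of $\bigoplus_{r\ge2}\mathcal V_r\otimes[r-2]$, the K-K tower of one nine-dimensional vector multiplet on $AdS_6\times S^3$ [11]. It also equals the one-instanton term, eq. (53) of [4]. It is therefore natural to assign it to the Cartan generator of the $E_1$ symmetry [12] on the O8-plane, although we have not derived the dynamics of that boundary field. This assignment is consistent with Table 1, which contains no massless vector besides those of $SO(4)$. Apart from these two contributions, the large $N$ perturbative index is reproduced exactly by the bulk spectrum (1.1).
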